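\documentclass[aps,pre,onecolumn,notitlepage,11pt]{revtex4-1}

\usepackage{amsmath,amssymb,bbm}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Products of Rectangular Random Matrices via Gram Matrices:\\
Reduction, Weak Commutation and Eigenvalue Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ipsen and Kieburg showed that a product of independent isotropic rectangular random matrices, real, complex or quaternion, is distributed like a product of square matrices with explicit weights, placed between two random isometries, and that the order of the square factors is immaterial. We give a simpler proof. By the polar decomposition and a one-line induction, each factor may be replaced by \emph{any} square matrix whose Gram matrix has the right distribution. Isotropic replacements give the theorem, and their weights follow from two linear substitutions. No nonlinear Jacobian and no coset integration is needed. Triangular replacements give the joint eigenvalue densities for arbitrary weights in all three Dyson classes, without the generalized Schur decomposition. Ginibre and Jacobi matrices serve as illustrations.
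\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many products of random matrices can now be solved exactly, for any number of factors and any matrix size; see Ref.~\cite{AI} for a review. Such products describe transport through disordered media~\cite{CPV} and signals passing several layers of scatterers~\cite{AIK}. Since consecutive layers need not have the same size, the factors are often rectangular. The usual first step is to trade them for square ones.

The theorem which permits this is due to Ipsen and Kieburg~\cite{IK}. It assumes only that the factors are independent and isotropic, i.e.\ invariant under unitary multiplication from both sides. It also says that the square factors commute in distribution, as was previously discussed for infinite matrix size in Ref.~\cite{BLS}. The proof in Ref.~\cite{IK}, like the later one in Ref.~\cite{Ipsen}, performs a block QR decomposition of each factor, uses its Jacobian, and passes a coset variable on to the next factor. For complex matrices there is also an approach through spherical transforms~\cite{Kieburg}. The eigenvalue densities are then obtained in Ref.~\cite{IK} from a second simultaneous decomposition of all factors, the generalized Schur decomposition, as in Refs.~\cite{AB,FI}.

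Here both decompositions are replaced by a single statement about Gram matrices, Eq.~\eqref{chain} below. The ideas behind it have a history. That an invariant matrix only sees the Gram matrix of what it acts on is classical in multivariate statistics~\cite{Muirhead}. It has been used for square factors in the study of Lyapunov exponents~\cite{Newman,Reddy} and, with both symmetric and Cholesky square roots, of matrix perpetuities~\cite{KS}. For complex square matrices, Kieburg and K\"osters~\cite{KK1,KK2} expressed the eigenvalue density through the Harish transform and studied products through the spherical transform and the diagonal of the QR decomposition. The device of counting invariant flags goes back at least to Dedieu and Shub~\cite{DS}; see also Ref.~\cite{ACSS}. Our contribution is the short route which these ideas open to the full result of Ref.~\cite{IK}.

In Sec.~\ref{motiv} we explain the mechanism for a single vector. Section~\ref{equiv} contains the main theorem and its complete proof. In Sec.~\ref{eigen} we derive the eigenvalue densities and specialize them to Ginibre and Jacobi matrices. We conclude in Sec.~\ref{concl}, and a $2\times2$ integral is done in the appendix.

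\section{Motivation: Transport of a single vector}\label{motiv}

Let a fixed vector $v$ be multiplied by an isotropic matrix $X$. We may rotate $v$ onto the first coordinate axis without changing the distribution of $X$. Hence $\|Xv\|$ is distributed like $\|v\|$ times the length of the first column of $X$. After $M$ independent steps, the length of the vector has been multiplied by $M$ independent scalars, whatever the intermediate dimensions were. This familiar observation~\cite{CN,CDNT} is the theorem in the case where the smallest dimension is one. For the general case we transport $n$ vectors at once and replace the squared length by their Gram matrix.

\section{Equivalence of rectangular and square products}\label{equiv}

Let $\F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$, let $\U_\beta(N)$ be the group of unitary $N\times N$ matrices over $\F$, and let $d[X]$ be the Lebesgue measure in the real components of $X$. A random matrix $X$ is isotropic if $UXV\eqd X$ for all fixed unitary $U$ and $V$, where $\eqd$ is equality in distribution. Densities of isotropic matrices are taken to be invariant pointwise. For a square matrix $Y$ we put
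\begin{equation}
 D(Y)={\det}^{\beta/(2\gamma)}(Y^\dagger Y),
\end{equation}
where $\gamma=1$ for $\beta=1,2$, while $\gamma=2$ for $\beta=4$ and quaternions are read as complex $2\times2$ matrices. This is the absolute Jacobian of the real linear map $v\mapsto Yv$. Thus $D$ is multiplicative. Left multiplication by $Y$ on matrices with $k$ columns has Jacobian $D(Y)^k$, and so has right multiplication on matrices with $k$ rows.

We study
\begin{equation}
 X^{(M)}=X_M\cdots X_1,
\end{equation}
where the $X_j\in\F^{N_j\times N_{j-1}}$ are independent and isotropic with densities $P_j$. Choose any $J$ for which $n=N_J$ is the smallest of $N_0,\ldots,N_M$. The symbol $E$ denotes the first $n$ columns of an identity matrix, whose size is fixed by the context. To an isotropic density $P$ on $\F^{N'\times N}$ with $N,N'\geq n$ we attach two weights on $\F^{n\times n}$,
\begin{equation}\label{weights}
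\begin{split}
 P^{\rm L}(Y)&\propto D(Y)^{N'-n}\int P\big(\begin{bmatrix}EY& X'\end{bmatrix}\big)\,d[X'],\\
 P^{\rm R}(Y)&\propto D(Y)^{N-n}\int P\left(\begin{bmatrix}YE^\dagger\\ X''\end{bmatrix}\right)d[X''].
\end{split}
\end{equation}
Our goal is the following theorem~\cite[Sec.~III]{IK}, in which all factors of a product are independent.

\begin{itemize}
\item[(i)] The weights~\eqref{weights} normalize to isotropic probability densities. Let $\widetilde X_j$ have density $P_j^{\rm L}$ for $j>J$ and $P_j^{\rm R}$ for $j\leq J$. Let $V\in\U_\beta(N_M)$ and $W\in\U_\beta(N_0)$ be Haar distributed, and put $U_{\rm L}=VE$ and $U_{\rm R}=E^\dagger W$. Then
\begin{equation}\label{main}
 X^{(M)}\eqd U_{\rm L}\,\widetilde X_M\cdots\widetilde X_1\,U_{\rm R}.
\end{equation}
\item[(ii)] The distribution of a product of isotropic $n\times n$ matrices does not depend on the order of the factors. In particular, the $\widetilde X_j$ in Eq.~\eqref{main} may be permuted freely.
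\item[(iii)] For any $P$ as above, let $Y_{\rm L}$ and $Y_{\rm R}$ have densities $P^{\rm L}$ and $P^{\rm R}$. Let $X_{\rm L}$ and $X_{\rm R}$ be the $n\times n$ corners of Haar matrices in $\U_\beta(N')$ and $\U_\beta(N)$, respectively. Then $X_{\rm L}Y_{\rm L}\eqd Y_{\rm R}X_{\rm R}$.
\end{itemize}
In Ref.~\cite{IK} the matrices $U_{\rm L}$ and $U_{\rm R}$ are bases of uniformly distributed $n$-dimensional subspaces. The choice of basis is absorbed by the isotropic square factors, so the two formulations agree.

\subsection{Replacing the factors by square matrices}\label{replace}

For random matrices with $n$ columns and at least $n$ rows, write
\begin{equation}
 A\sim B\qquad\text{if}\qquad A^\dagger A\eqd B^\dagger B .
\end{equation}
The numbers of rows may differ; for instance $B\sim EB$ if $B$ is square. Every such $A$ has a polar decomposition $A=UE(A^\dagger A)^{1/2}$ with $U$ unitary. If $X$ is isotropic and independent of $A$, we condition on $A$ and absorb $U$ into $X$, which gives $XA\eqd XE(A^\dagger A)^{1/2}$. Therefore, for $A$ and $B$ of the same size and independent of $X$,
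\begin{equation}\label{principle}
 A\sim B\quad\Longrightarrow\quad XA\eqd XB .
\end{equation}

Suppose now that $N_0=n$. Let $S_1,\ldots,S_M$ be \emph{any} $n\times n$ random matrices, independent of each other and of the $X_j$, such that $S_j\sim X_jE$. We claim that
\begin{equation}\label{chain}
 X_j\cdots X_1\sim S_j\cdots S_1,\qquad j=1,\ldots,M.
\end{equation}
For $j=1$ this is the assumption. If it holds for $A=X_{j-1}\cdots X_1$ and $B=S_{j-1}\cdots S_1$, then $A\sim EB$, and
\begin{equation}
 X_jA\eqd (X_jE)B\sim S_jB .
\end{equation}
The first step is Eq.~\eqref{principle}. The second holds because $B$ is independent of $X_j$ and $S_j$, and $(X_jE)^\dagger(X_jE)\eqd S_j^\dagger S_j$. This proves Eq.~\eqref{chain}. Finally, $X_M$ absorbs a Haar matrix $V$ on its left, and Eq.~\eqref{principle} with $X=V$ yields
\begin{equation}\label{endpoint}
 X^{(M)}\eqd VX^{(M)}\eqd VE\,S_M\cdots S_1 .
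\end{equation}

\subsection{The induced weights}\label{induced}

To use Eq.~\eqref{endpoint} we check that a matrix with density $P_j^{\rm L}$ is an admissible $S_j$. What is needed is a form of Wishart's classical integration formula~\cite{Muirhead}, which we prove directly.

Let $g\geq0$ be a function on $\F^{(n+\nu)\times n}$ with $g(UA)=g(A)$ for all unitary $U$, so that $g(A)$ depends only on $A^\dagger A$. Call the top $n\times n$ block of $A$ by the name $Y$. It is invertible almost everywhere, so the remaining block can be written as $BY$ with $B\in\F^{\nu\times n}$. At fixed $Y$ this substitution is linear, with Jacobian $D(Y)^\nu$. Moreover $A$ has the same Gram matrix as $EKY$, where $K=(\one+B^\dagger B)^{1/2}$. Hence
\begin{equation}\label{wishart}
 \int g(A)\,d[A]=\int d[B]\int g(EKY)\,D(Y)^\nu\,d[Y]
 =C\int g(EY)\,D(Y)^\nu\,d[Y].
\end{equation}
The last step is the linear substitution $Y\to K^{-1}Y$ at fixed $B$. The constant $C=\int D(K)^{-n-\nu}d[B]$ does not depend on $g$, and a Gaussian $g$ shows that $0<C<\infty$. For $\nu=0$ the identity holds with $C=1$.

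If $X$ has the isotropic density $P$ on $\F^{N'\times N}$, then $XE$ has the isotropic density $p(A)=\int P([A\ \ X'])\,d[X']$. Take $\nu=N'-n$ and $g(A)=p(A)h(A^\dagger A)$ in Eq.~\eqref{wishart}, with $h\geq0$ arbitrary. The choice $h=1$ shows that $P^{\rm L}(Y)=C\,D(Y)^\nu p(EY)$ is a probability density, and it inherits isotropy from $p$. General $h$ shows that a matrix $Y_{\rm L}$ with this density satisfies
\begin{equation}\label{admissible}
 Y_{\rm L}\sim XE .
\end{equation}
The weight $P^{\rm R}$ is obtained by applying this construction to $X^\dagger$ and taking the adjoint of the result.

\subsection{The general case}\label{general}

Cut the product at the smallest dimension. The two matrices $X_M\cdots X_{J+1}$ and $(X_J\cdots X_1)^\dagger=X_1^\dagger\cdots X_J^\dagger$ are independent products of isotropic factors, and both have $n$ columns. Equations~\eqref{endpoint} and~\eqref{admissible} give
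\begin{equation}
 X_M\cdots X_{J+1}\eqd U_{\rm L}\widetilde X_M\cdots\widetilde X_{J+1},\qquad
 X_J\cdots X_1\eqd \widetilde X_J\cdots\widetilde X_1U_{\rm R}.
\end{equation}
Multiplying them proves statement (i). If $J=0$ or $J=M$, one of the two products is empty. The corresponding $U_{\rm R}$ or $U_{\rm L}$ is then an $n\times n$ Haar matrix, which its neighbour absorbs.

\subsection{The two weak commutation relations}\label{commute}

For statement (ii) we use Gelfand's trick~\cite{Helgason}, which is also the argument of Ref.~\cite{IK}. The polar decomposition $Y=U(Y^\dagger Y)^{1/2}$ of a square matrix shows that $Y^\dagger=U^\dagger YU^\dagger$. Independent Haar matrices on the two sides absorb the factors $U^\dagger$, so every isotropic square matrix satisfies $Y^\dagger\eqd Y$. If $Y_1$ and $Y_2$ are independent, square and isotropic, their product is isotropic too, and
\begin{equation}
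 Y_2Y_1\eqd(Y_2Y_1)^\dagger=Y_1^\dagger Y_2^\dagger\eqd Y_1Y_2 .
\end{equation}
Exchanges of neighbours generate all permutations, which proves (ii).

For statement (iii), let $X$ have density $P$. Equation~\eqref{endpoint} for the single factor $XE$ reads $XE\eqd VEY_{\rm L}$. Hence $E^\dagger XE\eqd(E^\dagger VE)Y_{\rm L}\eqd X_{\rm L}Y_{\rm L}$. The same argument for $X^\dagger$ gives $E^\dagger XE\eqd Y_{\rm R}X_{\rm R}$. Both sides of (iii) are thus distributed like the $n\times n$ corner of $X$. This completes the proof of the theorem.

\section{Eigenvalue statistics}\label{eigen}

Let $N_0=N_M$. The non-zero eigenvalues of $X^{(M)}$ are those of the cyclic rotation $X_J\cdots X_1X_M\cdots X_{J+1}$. This is an $n\times n$ matrix, and by (i) it is distributed like a product of square matrices with the weights $P_j^{\rm L}$. We may therefore assume in Sec.~\ref{decomp} that all $N_j$ equal $n$, and we again call the weights $P_j$.

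The rotation, which is not made in Ref.~\cite{IK}, is necessary when $N_0=N_M>n$. In that case the non-zero eigenvalues in Eq.~\eqref{main} are those of $\widetilde X_M\cdots\widetilde X_1U_{\rm R}U_{\rm L}$, and the last two factors cannot be dropped. For example, a product $xy^\dagger$ of a column and a row has the eigenvalue $y^\dagger x$, while its reduced $1\times1$ matrix has modulus $\|x\|\|y\|$.

\subsection{The eigenvalue decomposition}\label{decomp}

Fix block sizes $m_1+\cdots+m_r=n$. We write block upper triangular matrices as $T=Z+\Delta$, with diagonal part $Z=\diag(Z_1,\ldots,Z_r)$. A flag is a chain of subspaces of $\F^n$ of dimensions $m_1,m_1+m_2,\ldots,n$. If a matrix leaves a flag invariant, it is block upper triangular in an orthonormal basis adapted to that flag. Its blocks $Z_a$ are then determined up to unitary conjugation. Let $f(Z)\geq0$ be any measurable function which is invariant under these conjugations.

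We need the functions
\begin{equation}
 \widehat P_j(Z)=\int P_j(Z+\Delta)\,d[\Delta],\qquad
 \Sigma(Z)=\prod_{a<b}\big|\det(\eta\mapsto\eta Z_a-Z_b\eta)\big|,\qquad
 w(Z)=\prod_{a<b}D(Z_a)^{m_b},
\end{equation}
where the determinant is that of a real linear map on $\F^{m_b\times m_a}$. Complexifying this map shows that $\Sigma$ is the product of $|\lambda-\mu|$ over all unordered pairs of eigenvalues from different blocks. For $\beta=2$ the product is squared, and for $\beta=4$ we use the eigenvalues of the complex representation. We also use the convolution
\begin{equation}
 (F*G)(Z)=\int F(ZR^{-1})\,G(R)\prod_aD(R_a)^{-m_a}\,d[R]
\end{equation}
over block diagonal matrices $R$. It is the density of the image of $F(Z')G(R)\,d[Z']d[R]$ under $(Z',R)\mapsto Z'R$. We will show that
\begin{equation}\label{master}
 \Big\langle\sum_{\text{flags invariant under }X^{(M)}}f(Z)\Big\rangle=\int f(Z)\,\Sigma(Z)\,Q(Z)\,d[Z],\qquad
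 Q=c^M\,\widehat P_M*\cdots*\widehat P_1,
\end{equation}
where $c$ depends only on $\beta$ and the block sizes.

The first step concerns a single matrix and is the usual Schur computation (cf.\ Ref.~\cite{Edelman}), which gives the QR Jacobian at the same time. Split the compact manifold of flags into finitely many Borel sets, each contained in a chart with coordinates $s$. On each chart the Gram--Schmidt procedure provides a smooth unitary $U(s)$ adapted to the flag $s$. Consider the two maps
\begin{equation}
 (s,T)\mapsto UTU^\dagger\qquad\text{and}\qquad(s,T)\mapsto UT .
\end{equation}
The preimages of $X$ under the first map correspond to its invariant flags. Under the second map an invertible $X$ has exactly one preimage, given by the flag which its leading columns span.

With $\omega=U^\dagger dU$, the two differentials are $dT+\omega T-T\omega$ and $dT+\omega T$, up to unitary factors. As $dT$ runs through all block upper triangular matrices, only the blocks below the diagonal matter for the Jacobians. For $b>a$ these blocks are
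\begin{equation}
 \omega_{ba}Z_a-Z_b\,\omega_{ba}+\cdots\qquad\text{and}\qquad\omega_{ba}Z_a+\cdots,
\end{equation}
where the dots contain only blocks of $\omega$ lying farther below the diagonal. The Jacobians are therefore $\rho(s)\Sigma(Z)$ and $\rho(s)w(Z)$, where $\rho(s)$ is the absolute Jacobian of $ds\mapsto(\omega_{ba})_{b>a}$. Now we change variables with multiplicities~\cite{EG}: for a $C^1$ map $\Phi$ between spaces of equal dimension and a Borel function $g\geq0$, one has $\int g\,|\det\Phi'|=\int\sum_{\Phi(u)=X}g(u)\,d[X]$. For a matrix $X$ with isotropic density $P$ this gives
\begin{align}
 \Big\langle\sum_{\text{flags invariant under }X}f(Z)\Big\rangle&=c\int f(Z)\,\Sigma(Z)\,P(T)\,d[T],\label{schur}\\
 \big\langle h(X^\dagger X)\big\rangle&=c\int h(T^\dagger T)\,w(Z)\,P(T)\,d[T],\label{qr}
\end{align}
for all $h\geq0$, with the same constant $c=\int\rho(s)\,ds$. Its value is fixed by Eq.~\eqref{qr} with $h=1$ and a Gaussian $P$.

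The second step is Eq.~\eqref{chain}. Being a product of square matrices with densities, $X^{(M)}$ has an isotropic density $P_0$. Let $T_0,T_1,\ldots,T_M$ be independent block upper triangular matrices with the densities $c\,w(Z)P_j(T)$. Equation~\eqref{qr} says that these are probability densities, that $T_0\sim X^{(M)}$, and that $T_j\sim X_j$ for $j\geq1$. Choosing $S_j=T_j$ in Eq.~\eqref{chain} gives $T_0\sim T_M\cdots T_1$. An invertible block upper triangular $T$ equals a block diagonal unitary matrix times the Cholesky factor of $T^\dagger T$. The distributions of $T_0$ and of $T_M\cdots T_1$ are both invariant under left multiplication by block diagonal unitary matrices. Averaging over these yields
\begin{equation}\label{triangular}
 T_0\eqd T_M\cdots T_1 .
\end{equation}
By Eq.~\eqref{schur}, the left-hand side of Eq.~\eqref{master} is the mean of $f\Sigma/w$ evaluated on the diagonal part of $T_0$. By Eq.~\eqref{triangular}, this diagonal part is a product of $M$ independent matrices with densities $c\,w\widehat P_j$. Since $w$ is multiplicative, all factors $w$ cancel, and Eq.~\eqref{master} follows.

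It remains to count flags. The eigenvalues are almost surely distinct, because their discriminant is a non-zero polynomial in the matrix entries. Hence an invariant subspace is determined by the eigenvalues it carries. Note also that $Q$ is isotropic in each block, as the $\widehat P_j$ are. Below, $\Delta_n$ denotes the Vandermonde determinant, and the eigenvalues of each kind are listed in random order.

\subsubsection{$\beta=2$}

Take all $m_a=1$. There are $n!$ invariant flags, one for each ordering of the eigenvalues. Thus the joint density on $\mathbb C^n$ is
\begin{equation}\label{p2}
 p^{(2)}(z)=\frac1{n!}\,|\Delta_n(z)|^2\,Q(z).
\end{equation}

\subsubsection{$\beta=4$}

Again take all $m_a=1$. Each of the $n$ conjugate pairs of eigenvalues belongs to one invariant quaternion line, so there are $n!$ invariant flags. The quaternion $Z_a$ is conjugate to an eigenvalue $z_a$ with $\Im z_a>0$. Polar coordinates for its imaginary part turn $d[Z_a]$ into $4\pi(\Im z_a)^2d^2z_a$. On the upper half planes the joint density is therefore
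\begin{equation}\label{p4}
 p^{(4)}(z)=\frac{\pi^n}{n!}\prod_{a<b}|z_a-z_b|^2|z_a-z_b^*|^2\prod_a|z_a-z_a^*|^2\;Q(z).
\end{equation}
The $\widehat P_j$ depend only on the moduli of their arguments. Up to a constant, their convolution over $\mathbb H$ thus equals the convolution over $\mathbb C$ used in Ref.~\cite{IK}.

\subsubsection{$\beta=1$}

Let $n=k+2l$, and take $k$ blocks of size one followed by $l$ blocks of size two. Let $f$ vanish unless all $2\times2$ blocks have non-real eigenvalues. Then $k!\,l!$ flags contribute if $X^{(M)}$ has exactly $k$ real eigenvalues, and none contributes otherwise. Denote the eigenvalues by $x_a\in\mathbb R$ and $z_b,z_b^*$ with $\Im z_b>0$. We have $\Sigma=|\Delta_n(x,z,z^*)|/\prod_b(2\Im z_b)$, and Eq.~\eqref{twobytwo} of the appendix gives
\begin{equation}\label{p1}
 p^{(1)}_{k,l}(x,z)=\frac{(8\pi)^l}{k!\,l!}\,|\Delta_n(x,z,z^*)|
 \int_{\alpha_b>\Im z_b}Q(x_1,\ldots,x_k,\Lambda_1,\ldots,\Lambda_l)\,d\alpha_1\cdots d\alpha_l ,
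\end{equation}
with $\Lambda_b=\Lambda(z_b,z_b^*,\alpha_b)$ from Eq.~\eqref{Lambda}. The integral of $p^{(1)}_{k,l}$ is the probability of finding exactly $k$ real eigenvalues. For Gaussian weights, densities of this form were derived in Ref.~\cite{FI}.

The expressions in Ref.~\cite{IK} use $2\times2$ blocks for the real eigenvalues as well. They follow from Eqs.~\eqref{master} and~\eqref{twobytwo} with block sizes $(2,\ldots,2)$ or $(2,\ldots,2,1)$. In that form a matrix with $k$ real eigenvalues is counted once for each of its $\lfloor n/2\rfloor!\,k!/(2^{\lfloor k/2\rfloor}\lfloor k/2\rfloor!)$ invariant flags. This number must be divided out to obtain probabilities.

\subsection{Products of Ginibre and Jacobi matrices}\label{examples}

We return to rectangular factors, rotated so that $N_0=N_M=n$, and put $\nu_j=N_j-n$. If $X_j$ is a Ginibre matrix, with $P_j\propto e^{-\|X_j\|^2}$ and $\|\cdot\|$ the Euclidean norm, the integrals over $X'$ and $\Delta$ are constants. Hence
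\begin{equation}\label{ginibre}
 \widehat P_j(Z)\propto\prod_aD(Z_a)^{\nu_j}e^{-\|Z_a\|^2}.
\end{equation}

Now let $X_j$ be a Jacobi matrix, i.e.\ a corner of a Haar matrix in $\U_\beta(L_j)$ with $L_j\geq N_j+N_{j-1}$. Recall that for $L\geq N+m$ an $N\times m$ corner $A$ of a Haar matrix in $\U_\beta(L)$ has a density proportional to ${\det}^{\kappa}(\one-A^\dagger A)$ on $A^\dagger A<\one$, where $\kappa=[\beta(L-N-m+1)-2]/(2\gamma)$~\cite{Forrester}. The integral over $\Delta$ can be avoided by a Bartlett-type argument (cf.\ Ref.~\cite{Rouault}).

Put $t=m_1+\cdots+m_{a-1}$. Let $H$ be the space of vectors which are supported on the first $N_j$ coordinates and orthogonal to the first $t$ columns of the Haar matrix. Almost surely $\dim H=N_j-t$. Since $T_j\sim X_jE$, the matrices $Z_a^\dagger Z_a$ are jointly distributed like the Gram matrices of the successive blocks of columns, each projected onto its space $H$. Given the first $t$ columns, the next $m_a$ form a uniform orthonormal frame in a space of dimension $L_j-t$ which contains $H$. So the $Z_a$ are independent, and $Z_a\sim A$ for an $(N_j-t)\times m_a$ corner $A$ of a Haar matrix in $\U_\beta(L_j-t)$. Equation~\eqref{wishart} supplies a factor $D(Z_a)^{N_j-t-m_a}$ in the density of $Z_a$, and $w$ contains the factor $D(Z_a)^{n-t-m_a}$. Dividing, we find on $Z_a^\dagger Z_a<\one$
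\begin{equation}\label{jacobi}
 \widehat P_j(Z)\propto\prod_aD(Z_a)^{\nu_j}\,{\det}^{[\beta(L_j-N_j-m_a+1)-2]/(2\gamma)}(\one-Z_a^\dagger Z_a).
\end{equation}

For any mixture of Ginibre and Jacobi factors, $Q$ is thus a product of one-block weights, each an $M$-fold convolution of the factors in Eqs.~\eqref{ginibre} and~\eqref{jacobi}. These are the weights from which the determinantal and Pfaffian analysis of Ref.~\cite{IK} starts.

\section{Conclusions}\label{concl}

We proved the reduction theorem and both weak commutation relations of Ref.~\cite{IK}, for arbitrary isotropic weights, arbitrary dimensions and all three Dyson classes. The proof uses only the polar decomposition and linear changes of variables. The simplification lies in the reduction; the exchange of two square factors remains Gelfand's argument.

The key relation~\eqref{chain} needs no densities and leaves the square factors free, subject only to the distribution of their Gram matrices. Isotropic factors gave the theorem. Triangular factors gave the joint eigenvalue densities from a Jacobian for one matrix, where the generalized Schur decomposition involves all $M$ of them. We did not revisit the correlation kernels and large-$n$ limits which Ref.~\cite{IK} derives from these densities.

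\appendix

\section{Eigenvalues and singular values of a real $2\times2$ matrix}

Split the matrix into a multiple of a rotation and a multiple of a reflection,
\begin{equation}
 Z=\begin{bmatrix}x&\alpha\\-\alpha&x\end{bmatrix}
 +q\begin{bmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{bmatrix},\qquad
 d[Z]=4q\,dq\,d\theta\,d\alpha\,dx ,
\end{equation}
with $q\geq0$. Then $\det Z=x^2+\alpha^2-q^2$ and $\|Z\|^2=2(x^2+\alpha^2+q^2)$. So the eigenvalues are $z_{1,2}=x\pm\sqrt{q^2-\alpha^2}$, and the singular values are $|\sqrt{x^2+\alpha^2}\pm q|$. Consequently, an isotropic function $G$ takes the same value at $Z$ as at
\begin{equation}\label{Lambda}
 \Lambda(z_1,z_2,\alpha)=\sqrt{\alpha^2+\frac{(z_1+z_2)^2}4}\;\one+\sqrt{\alpha^2+\frac{(z_1-z_2)^2}4}\;\diag(1,-1).
\end{equation}
Put $y=|z_1-z_2|/2$. At fixed $\alpha$ we have $q\,dq=\pm y\,dy$. For real eigenvalues $\alpha$ is unrestricted, and for non-real ones $|\alpha|>y$. The angle $\theta$ contributes $2\pi$ and the sign of $\alpha$ contributes $2$. For $G\geq0$ and any symmetric function $\phi\geq0$ of the eigenvalues we obtain
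\begin{equation}\label{twobytwo}
 \int\phi\,G\,d[Z]=16\pi\sum_{\epsilon\in\{1,i\}}\int_{-\infty}^\infty dx\int_0^\infty dy\;y\,\phi(z_1,z_2)
 \int_{|\Im z_1|}^\infty G\big(\Lambda(z_1,z_2,\alpha)\big)\,d\alpha ,
\end{equation}
where $z_{1,2}=x\pm\epsilon y$.

\end{document}
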